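\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}} \newcommand{\bbF}{\mathbb{F}} \newcommand{\calV}{\mathcal{V}}
\newcommand{\ch}{\mathrm{ch}} \newcommand{\GaL}{\mathrm{\Gamma L}} \newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}} \newcommand{\N}{\mathrm{N}} \newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}} \newcommand{\PSL}{\mathrm{PSL}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}} \newcommand{\SU}{\mathrm{SU}} \newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Double cosets of almost simple linear groups}
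\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A factorization is a pair of subgroups with one double coset. For almost simple groups with socle $\PSL_n(q)$ we treat pairs with $r$ double cosets, where $n\geqslant\max\{11,4r+3\}$ or $n\geqslant\max\{50,2r+5\}$. One of the two subgroups contains a natural $\SL_{n-2r+1}(q)$, and outside three explicit families one contains a natural $\SL_{n-r+1}(q)$. Both dimensions are best possible, and the second assertion fails for $n=2r$.
\end{abstract}

\maketitle

\section{Introduction}

For subgroups $H$ and $K$ of a finite group $G$, let $|H\backslash G/K|$ be the number of double cosets $HgK$. This is the number of orbits of $H$ on the cosets of $K$, and it equals $1$ precisely when $G=HK$ is a \emph{factorization}. Recall that $G$ is \emph{almost simple} if its socle is a nonabelian simple group. We study the following extension of the factorization problem.

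\begin{problem}\label{Prb}
Given $r$, describe the pairs of subgroups of an almost simple group that have $r$ double cosets.
\end{problem}

The case $r=1$ is settled. Liebeck, Praeger and Saxl~\cite{LPS} found the maximal factorizations, Li, Wang and Xia~\cite{LWX} found those of linear groups with nonsolvable factors, and Guralnick, Li, Wang and Xia~\cite{GLWX} completed the classification. One consequence~\cite[Corollaries~1.4 and~1.5]{GLWX} is that, in a classical group of large rank, one factor is close to the stabilizer of a very small subspace. For $r=2$ there are classifications for particular $K$, such as those of Liebeck~\cite{Liebeck1987} for two orbits on nonzero vectors and of Feng and Xiang~\cite{FX} for two orbits on the points of a polar space. The difficulty in allowing both subgroups to be arbitrary is that $|G|$ need not divide $|H||K|$ once $r\geqslant2$.

Let $L=\PSL_n(q)$. A \emph{natural} $\SL_m(q)$ is a subgroup of $\SL_n(q)$ that induces $\SL_m(q)$ on an $m$-space and fixes a complement pointwise. For $H\leqslant\Aut(L)$, let $c(H)$ be the least $c\geqslant0$ such that $H$ contains the image of a natural $\SL_{n-c}(q)$. As usual, $H^{(\infty)}$ is the last term of the derived series of $H$. The main result is as follows.

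\begin{theorem}\label{ThmMain}
Let $G$ be an almost simple group with socle $\PSL_n(q)$, let $H$ and $K$ be subgroups of $G$, and let $r=|H\backslash G/K|$. Suppose that
\[
n\geqslant\max\{11,4r+3\}\quad\text{or}\quad n\geqslant\max\{50,2r+5\}.
\]
Then, after interchanging $H$ and $K$ if necessary, either $c(K)<r$ or $(r,H,c(K))$ lies in Table~$\ref{Tab}$. In particular, $H$ or $K$ contains a natural $\SL_{n-2r+1}(q)$.
\end{theorem}

\begin{remark}
We make some comments on Table~\ref{Tab}, where groups are taken modulo scalars.
\begin{enumerate}[{\rm(I)}]
\item Row~1 consists of the factorizations, which are described in detail in~\cite{GLWX,LWX}. No solvability hypothesis is made here.
\item Both bounds on $c(K)$ are attained. Two stabilizers in $L$ of $(r-1)$-spaces have $r$ double cosets, and $c(K)=2r-1$ occurs for all $q$ and all even $n\geqslant4r-2$ (Lemma~\ref{LemRow3}). Both groups in Row~2 occur (Lemma~\ref{LemRow2}).
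\item The table is incomplete for $n=2r$ (Lemma~\ref{LemMinus}), so the bound $2r+5$ is optimal up to an additive constant. We do not settle the cases $n\leqslant2r+4$, nor the finitely many other pairs $(n,r)$ excluded by the hypothesis.
\end{enumerate}
\end{remark}

\begin{table}[htbp]
\caption{Pairs with $r$ double cosets and $c(H),c(K)\geqslant r$}\label{Tab}
\begin{tabular}{|l|l|l|l|}
\hline
Row & $r$ & $H$ & $c(K)$\\
\hline
1 & $1$ & $H\cap\PGaL_n(q)$ is transitive on $1$-spaces & $1$\\
2 & $2$ & $H^{(\infty)}=\SL_{n/3}(q^3)$, or $\SL_{n/5}(32)$ with $q=2$ & $2$\\
3 & any & $H^{(\infty)}=\Sp_n(q)$ or $\SL_{n/2}(q^2)$ & $\leqslant\min\{2r-1,n/2\}$\\
\hline
\end{tabular}
\end{table}

For $n\geqslant11$, the factorizations with core-free factors are thus the pairs with $r=1$ for which the bound $2r-1$ is attained. The next theorem determines the pairs attaining it for larger $r$, in the form used in~\cite[Theorem~1.2]{LWX}.

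\begin{theorem}\label{ThmExtremal}
Let $G$ be an almost simple group with socle $L=\PSL_n(q)$, let $r\geqslant2$ with $n\geqslant4r+3$, and let $k=2r-1$. Let $H,K\leqslant G$ with $c(H),c(K)\geqslant k$. If $r=2$, assume that neither $H\cap\PGaL_n(q)$ nor $K\cap\PGaL_n(q)$ induces a solvable group on a $3$-dimensional composition factor of $\bbF_q^n$. Then $|H\backslash G/K|\leqslant r$ if and only if $G/L=(HL/L)(KL/L)$ and, modulo scalars and up to interchanging $H$ and $K$,
\[
H^{(\infty)}=\Sp_n(q)\text{ or }\SL_{n/2}(q^2),\qquad K^{(\infty)}=q^{k(n-k)}{:}(\SL_k(q)\times\SL_{n-k}(q)),
\]
where $K^{(\infty)}$ stabilizes a subspace of dimension $k$ or $n-k$.
\end{theorem}

The proofs rest on a result about a single subgroup. Its version for collineation groups is of independent interest.

\begin{theorem}\label{ThmOrbits}
Let $n\geqslant11$, let $2\leqslant k\leqslant(n-3)/2$, and let $H\leqslant\PGaL_n(q)$. Then $H$ has equally many orbits on $(k-1)$-spaces and on $k$-spaces if and only if either $c(H)<k$, or $k$ is odd and $H$ is as in Row~$3$ of Table~$\ref{Tab}$.
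\end{theorem}

The case $k=2$ is the conjecture of Cameron and Liebler~\cite{CL}, proved by them for reducible groups and by Bamberg and Penttila~\cite{BP} for irreducible groups. From~\cite{BP} we take the strategy of deducing a divisibility condition and applying~\cite{GPPS}. Our divisibility condition, Lemma~\ref{LemCongruence}, is related to that of Kiermaier, Mannaert and Wassermann~\cite[Theorem~4.7]{KMW} and to the orbit inequalities that Mnukhin and Siemons~\cite{MS} derive from primes not dividing the group order. We need a form that allows both prime powers and graph automorphisms. The results quoted below depend on the classification of finite simple groups.

\section{Preliminaries}

This section contains two elementary lemmas and the facts we need about linear groups. Let $q=p^f$ with $p$ prime.

\begin{lemma}\label{LemCount}
Let $H$ and $K$ be subgroups of a finite group $G$, and let $r=|H\backslash G/K|$.
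\begin{enumerate}[{\rm(a)}]
\item If the $M_i$ are pairwise nonisomorphic absolutely irreducible $G$-modules in characteristic $0$, then their fixed spaces satisfy $\sum_i\dim M_i^H\dim M_i^K\leqslant r$.
\item Let $|G:G_0|\leqslant2$ and $\rho=|(H\cap G_0)\backslash G_0/(K\cap G_0)|$. Then $\rho\leqslant2r$, and $\rho\leqslant r$ if $K\leqslant G_0$.
\item If $K\leqslant P\leqslant G$ and $\pi$ is a homomorphism defined on $P$, then $HP$ contains at least $|P^\pi|/(|(H\cap P)^\pi||K^\pi|)$ double cosets $HgK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) holds as $r=\langle1_H^G,1_K^G\rangle$. For $g\in G_0$, an element $hgk$ lies in $G_0$ only if both or neither of $h$ and $k$ do, which gives~(b). For $g\in P$ we have $HgK\cap P=(H\cap P)gK$, which gives~(c).
\end{proof}

\begin{lemma}\label{LemSplit}
Let $V_1\leqslant V_2\leqslant V=\bbF_q^n$ with $m=\dim V_2/V_1\geqslant5$. If $N\leqslant\GL(V)$ stabilizes $V_1$ and $V_2$, acts trivially on $V_1$ and $V/V_2$, and induces $\SL(V_2/V_1)$, then $N$ contains a natural $\SL_m(q)$.
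\end{lemma}

\begin{proof}
Let $Q$ be the unipotent radical of the stabilizer of $(V_1,V_2)$. Then $NQ=SQ$ for a natural $S=\SL_m(q)$. The subgroup $Z=\Hom(V/V_2,V_1)$ of $Q$ is central in $SQ$, and $Q/Z$ is a direct sum of natural $S$-modules and their duals. Hence so is $Q/(N\cap Q)Z$. These modules have zero first cohomology~\cite{Bell}, so $NZ$ contains a conjugate $S^x$. Thus $N\geqslant(NZ)'\geqslant S^x$.
\end{proof}

Let $\Phi_e$ be the largest divisor of $q^e-1$ that is coprime to $p^i-1$ for all $0<i<ef$. Its prime divisors are congruent to $1$ modulo $ef$. The next lemma is read off from~\cite[Lemma~2.1]{GM} and~\cite[Table~5]{GLNP}, applied to $p^{ef}-1$.

\begin{lemma}\label{LemPhi}
Let $e\geqslant7$. Then $\Phi_e>1$, and $\Phi_e=e+1$ only if $q=2$ and $e\in\{10,12,18\}$. Moreover, $\Phi_e$ has a prime power divisor exceeding $2e+1$ unless $q=2$ and $e\in\{8,10,12,18,20\}$, or $(q,e)\in\{(3,18),(4,9)\}$.
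\end{lemma}

We use~\cite{GPPS} in the form given in~\cite[Theorem~2.2]{GM}. The relevant Sylow subgroups are cyclic, subfield groups are ruled out by the definition of $\Phi_e$, and the remaining examples there have $e\leqslant6$.

\begin{lemma}\label{LemGPPS}
Let $e\geqslant7$ and $m/2<e\leqslant m$. Let $X\leqslant\GL_m(q)$ be irreducible, with order divisible by a prime power divisor of $\Phi_e$ exceeding $2e+1$. Then either $X\leqslant\GL_{m/b}(q^b).b$ for some $b>1$, or $X^{(\infty)}$ is one of $\SL_m(q)$, $\SU_m(q^{1/2})$, $\Sp_m(q)$ and $\Omega_m^\varepsilon(q)$.
\end{lemma}

\begin{lemma}\label{LemField}
Let $e\geqslant7$, $e>m/2$ and $b>1$. If $\Phi_e$ divides $|\GL_{m/b}(q^b).b|$, then either $b$ divides $e$, or $q=2$ and $b=m=e+1\in\{11,13,19\}$.
\end{lemma}

\begin{proof}
If $b$ does not divide $e$, then $\Phi_e$ is coprime to $|\GL_{m/b}(q^b)|$ and so divides $b$. As $b\leqslant m<2e$, this forces $\Phi_e=e+1=b=m$, and Lemma~\ref{LemPhi} applies.
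\end{proof}

The last lemma combines theorems of Hering and of Cameron and Kantor; see~\cite[Appendix~1]{Liebeck1987}, \cite{CK} and~\cite[Section~3]{GGP}.

\begin{lemma}\label{LemHering}
Let $X\leqslant\GaL_m(q)$ contain the scalars but not $\SL_m(q)$.
\begin{enumerate}[{\rm(a)}]
\item If $m\geqslant11$ and $X$ is transitive on $1$-spaces, then $X\leqslant\GaL_a(q^b)$ with $m=ab$, and either $a=1$, or $X^{(\infty)}$ is $\SL_a(q^b)$, $\Sp_a(q^b)$ or, with $a=6$ and $q$ even, $\mathrm{G}_2(q^b)<\Sp_6(q^b)$.
\item If $m\geqslant3$ is odd and $X$ is transitive on $2$-spaces, then $X\leqslant\GaL_1(q^m)$, and either $m=3$ or $(m,q)=(5,2)$.
\end{enumerate}
\end{lemma}

\section{Notation}

From now on, let $n\geqslant11$, $V=\bbF_q^n$, $L=\PSL(V)$, $\Gamma=\PGaL(V)$ and $A=\Aut(L)$, and put
\[
k_0=\lfloor(n-3)/2\rfloor,\qquad[i]=(q^i-1)/(q-1)\quad(i\in\mathbb{Z}).
\]
Let $\calV_i$ be the set of $i$-spaces of $V$. The group $A$ acts on the set of all subspaces. The elements of $A\setminus\Gamma$ reverse inclusion and are called \emph{dualities}.

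For $H\leqslant A$, let $H_0=H\cap\Gamma$, and let $\widehat H$ be the preimage of $H\cap\PGL(V)$ in $\GL(V)$. Let $o_i(H)$ be the number of orbits of $H_0$ on $\calV_i$, and let $d_i(H)=o_i(H)-o_{i-1}(H)$, with $d_0(H)=1$. By a \emph{composition factor} of $H_0$ we mean a factor of a maximal chain of $H_0$-invariant subspaces. Call $H$ \emph{special} if it is as in Row~3 of Table~\ref{Tab}. Set
\[
I(H)=\{e:\ n/2<e\leqslant n,\ e\geqslant7,\ \Phi_e\text{ divides }|H|\}.
\]
For $e\in I(H)$, the number $\Phi_e$ is coprime to $2f$ and so divides $|\widehat H|$.

A \emph{flag} of type $\mu=(\mu_1,\mu_2,\dots)$ is a chain of subspaces with factors of dimensions $\mu_i\geqslant0$. Suppose that a subgroup of $\Gamma$ stabilizes a chain and contains the unipotent radical of its stabilizer. Then its orbits on subspaces, or on flags, correspond to its orbits on the tuples of subspaces, or flags, induced on the factors of the chain. We use this without further mention.

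\section{Infinite families of examples}

We begin with Row~3 of Table~\ref{Tab}. In this section $X$ and $H$ contain no natural $\SL_3(q)$, while the stabilizer of a $k$-space with $k\leqslant n/2$ has $c=k$.

\begin{lemma}\label{LemRow3}
Let $X$ be the image in $L$ of $\Sp_n(q)$ or $\SL_{n/2}(q^2)$.
\begin{enumerate}[{\rm(a)}]
\item For $k<n/2$, both $X$ and $\N_\Gamma(X)$ have $\lfloor k/2\rfloor+1$ orbits on $\calV_k$. Both $\N_\Gamma(X)$ and $\N_A(X)$ have $\lfloor n/4\rfloor+1$ orbits on $\calV_{n/2}$.
\item If $k=2r-1<n/2$ and $Y$ is the image of $q^{k(n-k)}{:}(\SL_k(q)\times\SL_{n-k}(q))$, then $|X\backslash L/Y|=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\in\calV_k$. In the symplectic case, the orbit of $U$ is determined by $\dim U\cap U^\perp$, by Witt's lemma. In the other case, $U=U_0\oplus\langle v_1,\dots,v_i\rangle$, where $U_0$ is the largest $\bbF_{q^2}$-subspace of $U$ and $v_1,\dots,v_i$ are $\bbF_{q^2}$-independent modulo $U_0$. So $\dim U_0$ determines the orbit under $\GL_{n/2}(q^2)$, and also under $X$ if $k<n/2$. Each invariant takes $\lfloor k/2\rfloor+1$ values. For $k=n/2$ it is preserved by the polarity of the symplectic form, or of the form $\Tr(\sum x_iy_i)$, respectively. This proves~(a).

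If $k$ is odd, then by rescaling a vector of $U\cap U^\perp$, or $v_1$, we see that the stabilizer of $U$ in $\Sp_n(q)$ or $\SL_{n/2}(q^2)$ induces every determinant on $U$. Thus~(b) follows from~(a).
\end{proof}

\begin{lemma}\label{LemRow2}
Let $H$ be the image of $\GL_{n/b}(q^b).b$, where $b=3$ or $(b,q)=(5,2)$. Then $H$ has two orbits on $\calV_2$.
\end{lemma}

\begin{proof}
The $2$-spaces not contained in a $1$-space over $\bbF_{q^b}$ form one orbit. So do the others, since $\GL_1(q^b).b$ is transitive on the $2$-spaces of $\bbF_{q^b}$.
\end{proof}

The next lemma gives pairs outside Table~\ref{Tab} with $c(H)\geqslant c(K)=r=n/2$.

\begin{lemma}\label{LemMinus}
Let $n$ be even, $q$ odd and $H=\N_A(\mathrm{P\Omega}_n^-(q))$. Then $H$ has $n/2$ orbits on $\calV_{n/2}$.
\end{lemma}

\begin{proof}
For $U\in\calV_{n/2}$, let $R=U\cap U^\perp$. Then $\dim R$ is $H$-invariant and takes the values $0,\dots,n/2-1$. Given $\dim R$, there are two isometry types for $U/R$. If $\dim U/R$ is odd, a similarity with nonsquare multiplier interchanges them. If it is even, then $U/R$ and $U^\perp/R$ have opposite types, so the polarity interchanges them. Now apply Witt's lemma.
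\end{proof}

\section{A family of modules for $\Aut(L)$}

For a real function $\varphi$ on subspaces, let $\varphi^\downarrow(W)$ be the sum of $\varphi$ over the hyperplanes of $W$, and let $\varphi^\uparrow(W)$ be its sum over the subspaces having $W$ as a hyperplane. We use the following case of the rank formula of Frumkin and Yakir~\cite{FY}. If $k\leqslant n/2$, then the inclusion matrix of $\calV_{k-1}$ and $\calV_k$ has rank $|\calV_{k-1}|$ over every field in which $q[1][2]\cdots[k]\neq0$.

For $0\leqslant k\leqslant n/2$, let $E_k$ be the space of functions $\varphi$ such that, for all $i$ and all $W\in\calV_i$,
\begin{equation}\label{EqnE}
\varphi^\downarrow(W)=q^{k/2}[i-k]\varphi(W),\qquad\varphi^\uparrow(W)=q^{k/2}[n-i-k]\varphi(W).
\end{equation}
A duality interchanges the two conditions, so $E_k$ is an $A$-module. The module $E_0$ consists of the constants.

\begin{lemma}\label{LemE}
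Restriction to $\calV_k$ is an isomorphism from $E_k$ onto the space of functions $\tau$ on $\calV_k$ with $\tau^\uparrow=0$. Its inverse is given by
\begin{equation}\label{EqnExtend}
\varphi(W)=q^{-k(i-k)/2}\sum_{U\in\calV_k,\ U\leqslant W}\tau(U)\qquad(W\in\calV_i).
\end{equation}
The $E_k$ are pairwise nonisomorphic absolutely irreducible $L$-modules, and $\dim E_k^{H_0}=d_k(H)$ for $H\leqslant A$.
\end{lemma}

\begin{proof}
The first condition in~\eqref{EqnE} is equivalent to~\eqref{EqnExtend} with $\tau=\varphi|_{\calV_k}$. Assume it. The second condition is then trivial for $i<k-1$, and says $\tau^\uparrow=0$ for $i=k-1$. Suppose that $i\geqslant k$ and that it holds for $i-1$. Since $(\varphi^\downarrow)^\uparrow-(\varphi^\uparrow)^\downarrow=([n-i]-[i])\varphi$ on $\calV_i$, we have there
\begin{align*}
q^{k/2}[i+1-k]\varphi^\uparrow&=\big(q^k[n-i+1-k][i-k]+[n-i]-[i]\big)\varphi\\
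&=q^k[i+1-k][n-i-k]\varphi.
\end{align*}
So it holds for $i$, and the first assertions follow. By the rank formula, the character of $\Gamma$ on $E_k$ is the difference of the permutation characters on $\calV_k$ and $\calV_{k-1}$. These differences are distinct irreducible characters of $L$ (see~\cite{Steinberg}), as $L$ has $\min\{i,j\}+1$ orbits on $\calV_i\times\calV_j$ for $i,j\leqslant n/2$.
\end{proof}

In particular, $d_k(H)\geqslant d_k(J)$ whenever $H_0\leqslant J$. For $\varepsilon=\pm1$, say that a nonzero function has \emph{sign} $\varepsilon$ under $H$ if it is fixed by $H_0$ and multiplied by $\varepsilon$ by every duality in $H$.

\begin{lemma}\label{LemSigns}
If $H_0$ stabilizes a $1$-space or a hyperplane, then $E_1$ contains functions of both signs under $H$.
\end{lemma}

\begin{proof}
Call the subspace $U$. Its stabilizer $\Gamma_U$ fixes some nonzero $\psi\in E_1$, and this suffices if $H=H_0$. If $h\in H$ is a duality, then $\Gamma_U$ and $\Gamma_U^h$ generate $\Gamma$. Hence $\psi^h\neq\pm\psi$, and we take $\psi\pm\psi^h$.
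\end{proof}

The following lemma takes the place of the divisibility of $|H||K|$ by $|G|$.

\begin{lemma}\label{LemCongruence}
Let $0\leqslant j<k<n/2$ and $e=n+1-j-k$, and let $H\leqslant A$ with $E_k^H=0$.
\begin{enumerate}[{\rm(a)}]
\item Let $\ell^v$ be a prime power dividing $q^e-1$ such that $q$ has order greater than $k$ modulo $\ell$. Suppose that $E_j$ contains a function of sign $\varepsilon$ under $H$, and that $(-q^{e/2})^{k-j}\equiv\varepsilon$ modulo some prime $\mathfrak l$ of $\mathbb{Q}(\sqrt q)$ above $\ell$. Then $\ell^v$ divides $|H|$.
\item If $e>k$ and $E_j^H\neq0$, then $\Phi_e$ divides $|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R$ be the valuation ring of $\mathfrak l$, and let $\delta=k-j$. Congruences below are modulo $\ell^vR$. The elements $2,q,q-1,[1],\dots,[k]$ are units of $R$. As $q^e\equiv1$, it follows that $[e]\equiv0$ and $(-q^{e/2})^\delta\equiv\varepsilon$.

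Take $\psi\in E_j$ of sign $\varepsilon$ with values in $\mathbb{Q}(\sqrt q)$. It is nonzero on $\calV_{k-1}$, since otherwise the second condition in~\eqref{EqnE} would make it zero on $\calV_j$. Scale $\psi$ so that on $\calV_{k-1}$ it is $R$-valued and nonzero modulo $\mathfrak l$. By the first condition in~\eqref{EqnE} and the rank formula, the same then holds on $\calV_k$.

The rank formula also shows that $\sigma\mapsto\sigma^\uparrow$ maps $R^{\calV_k}$ onto $R^{\calV_{k-1}}$. Choose $\sigma$ with $\sigma^\uparrow=q^{j/2}\psi$ on $\calV_{k-1}$. Since $\psi^\uparrow=q^{j/2}[e]\psi$ there, Lemma~\ref{LemE} gives $\varphi\in E_k$ with
\[
\varphi=\psi-[e]\sigma\equiv\psi\quad\text{on }\calV_k.
\]
For $W\in\calV_{n-k}$, formula~\eqref{EqnExtend} applied to $\psi$ yields
\[
\sum_{U\in\calV_k,\ U\leqslant W}\psi(U)=q^{j(n-2k)/2}\qbinom{e-1}{\delta}\psi(W),
\]
where
\[
\qbinom{e-1}{\delta}=\prod_{i=1}^\delta\frac{q^{e-i}-1}{q^i-1}\equiv(-1)^\delta q^{-\delta(\delta+1)/2}
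\]
is a unit. Thus $\psi(W)\in R$. As $n-2k+\delta+1=e$, formula~\eqref{EqnExtend} applied to $\varphi$ now gives
\[
\varphi(W)\equiv(-1)^\delta q^{-\delta e/2}\psi(W)\equiv\varepsilon\psi(W).
\]
Therefore $\varphi(U^h)\equiv\psi(U)$ for all $U\in\calV_k$ and all $h\in H$, including dualities. Since $E_k^H=0$, we obtain
\[
0=\sum_{h\in H}\varphi(U^h)\equiv|H|\psi(U).
\]
Choosing $U$ with $\psi(U)$ a unit proves~(a).

(b) Let $\ell$ be a prime divisor of $\Phi_e$, so that $q$ has order $e$ modulo $\ell$. If $ef$ is even, then $\ell$ divides $q^{e/2}+1$. If $ef$ is odd, then $\ell$ divides its norm $1-q^e$. In both cases $-q^{e/2}\equiv1$ modulo some $\mathfrak l$, and~(a) applies with $\varepsilon=1$.
\end{proof}

\section{Orbits on subspaces}

We first describe the subgroups that induce a full linear group on a large composition factor.

\begin{lemma}\label{LemStructure}
Let $H\leqslant A$. Suppose that $H_0$ has exactly one composition factor of dimension at least $n/2$, that its dimension is $m\geqslant7$, and that the group induced on it contains $\PSL_m(q)$. Then $c(H)=n-m$, and there are $H_0$-invariant subspaces $B$ and $C$, interchanged by each duality in $H$, with $\dim B/(B\cap C)=m$. If $B=V$, then $H$ contains $q^{m(n-m)}{:}\SL_m(q)$.
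\end{lemma}

\begin{proof}
Let $V_2/V_1$ be the factor, let $\ell$ be a prime divisor of $\Phi_m$, and let $N$ be generated by the elements of order $\ell$ in $\widehat H$. These act trivially on the other composition factors, and hence on $V_1$ and $V/V_2$. Also $N$ induces $\SL(V_2/V_1)$. So Lemma~\ref{LemSplit} gives $c(H)\leqslant n-m$, and equality holds as there is no larger composition factor.

Let $B=[V,N]$, and let $C$ be the fixed space of $N$. Then $B+V_1=V_2$ and $C\cap V_2=V_1$, so $\dim B/(B\cap C)=m$. As $H$ normalizes $N$, it acts on $\{B,C\}$ as stated. If $B=V$, then $N=\Hom(V/C,C'){:}\SL_m(q)$ for a subspace $C'$ of $C$, and $[V,N]=V$ forces $C'=C$.
\end{proof}

\begin{lemma}\label{LemParity}
Let $H\leqslant A$, and suppose that $I(H)$ contains an odd and an even number. Then $H_0$ has a composition factor of dimension $m\geqslant\max I(H)$, and with $X$ the group induced on it by $\widehat H$, one of the following holds:
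\begin{enumerate}[{\rm(a)}]
\item $X\geqslant\SL_m(q)$, and so $c(H)=n-m$;
\item the members of $I(H)$ have a common divisor greater than $1$;
\item $q=2$, $m\in\{11,13,19\}$, $X\leqslant\GaL_1(2^m)$ and $I(H)=\{m-1,m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\in I(H)$, an element of prime order dividing $\Phi_e$ has an irreducible constituent of dimension $e>n/2$. This gives the factor, and $X$ is irreducible by Clifford's theorem. The other factors have dimension less than $n/2$, so $\Phi_e$ divides $|X|$ for all $e\in I(H)$.

For each $q$ the exceptional values of $e$ in Lemma~\ref{LemPhi} have the same parity, so Lemma~\ref{LemGPPS} applies. By the order formulas, all members of $I(H)$ would be odd if $X^{(\infty)}$ were unitary, and even if it were symplectic or orthogonal. The result follows from Lemmas~\ref{LemField} and~\ref{LemStructure}.
\end{proof}

\begin{lemma}\label{LemKey}
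Let $2\leqslant k\leqslant k_0$, and let $H\leqslant A$ with $c(H)\geqslant k$. If $k$ is even or $E_1^H\neq0$, then $E_k^H\neq0$.
\end{lemma}

\begin{proof}
Suppose that $E_k^H=0$. By Lemma~\ref{LemCongruence}(b) with $j=0$, we have $n-k+1\in I(H)$. Put $e=n-k$ if $E_1^H\neq0$, and $e=n$ otherwise. The same lemma, for the pair of indices $(1,k)$ or $(0,1)$, gives $e\in I(H)$. By hypothesis $e$ and $n-k+1$ have opposite parity. As $c(H)\geqslant k$, case~(b) or~(c) of Lemma~\ref{LemParity} holds.

First let $k=2$. Then $I(H)$ contains consecutive integers, so~(c) holds with $m\in\{n-1,n\}$. Let $\ell=31$ if $m=11$, and $\ell=7$ otherwise. Then $\ell$ divides $2^{m-1}-1$ but not $|H|$. This contradicts Lemma~\ref{LemCongruence}(a) with $j=n-m$: for $j=0$ the required sign is $1$, and for $j=1$ both signs are available by Lemma~\ref{LemSigns}.

Now let $k\geqslant3$. If $(n,k)=(11,4)$, then $I(H)$ contains $8$ and one of $7$ and $11$, contrary to~(b) and~(c). Otherwise $n-k-1\geqslant7$. We have just shown that $E_2^H\neq0$, so Lemma~\ref{LemCongruence}(b) gives $n-k-1\in I(H)$. Thus $I(H)$ has three distinct members $n-k-1$, $n-k+1$ and $e$ with no common divisor, again a contradiction.
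\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmOrbits}$]
Let $S=\SL(B)$ be natural, where $V=B\oplus C$ and $\dim C<k$. For $i\in\{k-1,k\}$, the $S$-orbit of $U\in\calV_i$ is determined by the pair $U\cap C\leqslant(U+B)\cap C$, and every nested pair of subspaces of $C$ occurs. So $d_k(S)=0$. With Lemma~\ref{LemRow3}(a), this proves sufficiency.

Conversely, let $d_k(H)=0$ and $c(H)\geqslant k$. By Lemma~\ref{LemKey}, $k$ is odd, $H$ is transitive on $\calV_1$, and $E_2^H\neq0$. Hence $n-k\pm1\in I(H)$. With $b$ as in Lemma~\ref{LemHering}(a), Lemma~\ref{LemField} gives $b\leqslant2$.

Suppose that $H$ is not special. Then $4$ divides $n$, and $H$ lies in the image $J$ of the semisimilarity group of a symplectic form over $\bbF_{q^2}$. By Witt's lemma $o_2(J)=3$. Also $o_3(J)\geqslant4$, since the $\bbF_{q^2}$-span of a $3$-space may have dimension $2$ or $3$, and in either case may or may not be totally isotropic. Thus $E_3^J\neq0$, while $E_k^J=0$. So $k\geqslant5$. The odd number $e=n-k-2$ is at least $n/2$, hence greater than $n/2$, and Lemma~\ref{LemCongruence}(b) gives $e\in I(J)$. This contradicts Lemma~\ref{LemField}.
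\end{proof}

\begin{lemma}\label{LemTransitive}
Let $H\leqslant A$ be neither special nor an overgroup of $L$.
\begin{enumerate}[{\rm(a)}]
\item Suppose that $o_1(H)=1$, and that either $o_2(H)\leqslant2$ or $H$ has at most two orbits on the incident pairs $\{1\text{-space},\text{hyperplane}\}$. Then $H$ is as in Row~$2$ of Table~$\ref{Tab}$.
\item If $3\leqslant k\leqslant\min\{c(H),k_0\}$, then $o_k(H)\geqslant k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $a$ and $b$ from Lemma~\ref{LemHering}(a), so that $b\geqslant2$, and let $\bbF=\bbF_{q^b}$. If $a=1$, then $|H_0|\leqslant nf[n]$, and either hypothesis gives $[n-1]\leqslant2nf(q+1)$, which is false. So $a\geqslant2$, and $H$ normalizes $\bbF$, the endomorphism algebra of $\widehat H^{(\infty)}$.

Suppose that $o_2(H)\leqslant2$. Then $\GaL_1(q^b)$ is transitive on the $2$-spaces of $\bbF$. Hence $b\neq4$ and $[b-1]\leqslant bf(q+1)$, so $b\leqslant3$ or $(b,q)=(5,2)$. A symplectic form over $\bbF$ with $a\geqslant4$ would give a third orbit. Therefore $\widehat H^{(\infty)}=\SL_a(q^b)$, as required.

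Suppose that the other hypothesis holds. An incident pair has the form $\{\langle v\rangle,\ker(\Tr\circ\phi)\}$, where $\phi\colon V\to\bbF$ is $\bbF$-linear. Attach to it the subspace $\bbF_q\phi(v)$ of $\ker\Tr$. The zero space and all $[b-1]$ subspaces of dimension $1$ occur. The group $\GaL_a(q^b)$ acts on this invariant through $\Aut(\bbF)$, and the polarity of $\Tr(\sum x_iy_i)$ preserves it. Thus $[b-1]\leqslant bf$, and so $b\leqslant3$. If $\widehat H^{(\infty)}\leqslant\Sp_a(q^b)$ with $a\geqslant4$, then the pairs with $\ker\phi=v^\perp$ form a proper $H$-invariant subset of those with $\phi(v)=0$, giving a third orbit. Again $\widehat H^{(\infty)}=\SL_a(q^b)$.

(b) By Theorem~\ref{ThmOrbits}, $d_j(H)\geqslant1$ for $2\leqslant j\leqslant k$. So it suffices to show that $o_3(H)\geqslant4$ when $o_1(H)=1$ and $o_2(H)=2$. In this case $a,b\geqslant3$ by~(a). Let $\bbF=\bbF_q(\omega)$, let $v_1,v_2,v_3$ be $\bbF$-independent, and consider the $\bbF_q$-spaces
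\[
\langle v_1,\omega v_1,\omega^2v_1\rangle,\quad\langle v_1,\omega v_1,v_2\rangle,\quad\langle v_1,v_2,\omega v_1+\omega^2v_2\rangle,\quad\langle v_1,v_2,v_3\rangle.
\]
Their $\bbF$-spans have dimensions $1,2,2,3$, and the third, unlike the second, meets each $\bbF v$ in dimension at most $1$. So they lie in distinct orbits.
\end{proof}

\begin{lemma}\label{LemF}
Let $K\leqslant A$, and suppose that $K_0$ stabilizes subspaces $B$ and $C$ with $\dim B/(B\cap C)=n-c\geqslant n/2$. Let $s=\dim B\cap C$, $t=\dim C-s$ and $u=\dim V/(B+C)$, so that $c=s+t+u$, and write
\[
\sum_{j=0}^cF_jx^j=(1+x+\dots+x^s)(1+x+\dots+x^u)(1+2x+\dots+(t+1)x^t).
\]
\begin{enumerate}[{\rm(a)}]
\item We have $d_j(K)\geqslant F_j\geqslant1$ for $0\leqslant j\leqslant c$.
\item If $s=u$, then $F_c=t+1$, and for $0<j<c$ we have $F_j\geqslant2$, with $F_j\geqslant3$ if $j$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
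Let $J$ be the stabilizer of $B$ and $C$ in $\Gamma$, and write $(B+C)/(B\cap C)=\overline B\oplus\overline C$. Let $U\in\calV_j$ induce the subspace $\overline U$ there. The $J$-orbit of $U$ is determined by the dimensions that $U$ induces on $B\cap C$ and $V/(B+C)$, together with $\dim\overline U\cap\overline B$, the dimension $i\leqslant t$ of the projection of $\overline U$ to $\overline C$, and $\dim\overline U\cap\overline C\in\{0,\dots,i\}$. For $j\leqslant n-c$ all values compatible with $\dim U=j$ occur. Hence $o_j(J)=F_0+\dots+F_j$, proving~(a).

If $s=u=0$, then $F_j=j+1$. If $s=u>0$, then $F_j$ is at least the coefficient of $x^j$ in the symmetric unimodal polynomial $(1+\dots+x^s)^2(1+\dots+x^t)$. This begins $1+3x$ if $t>0$. If $t=0$, it is $1+2x+x^2$ or begins $1+2x+3x^2$. Part~(b) follows.
\end{proof}

\section{Orbits on flags}

This section is needed only when $n<4r+3$. Throughout it we assume that $n\geqslant50$.

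\begin{lemma}\label{LemClassical}
Let $H\leqslant A$ with $c(H)\geqslant k_0$, and suppose that $E_k^H=0$ for some $k$ with $2\leqslant k\leqslant k_0$. Then $\widehat H^{(\infty)}$ is one of
\begin{gather*}
\Sp_n(q),\quad\Omega_n^-(q),\quad\SU_n(q^{1/2})\text{ with $n$ odd},\\
\SL_{n/2}(q^2),\quad\Sp_{n/2}(q^2),\quad\Omega_{n/2}^-(q^2),\quad\SU_{n/2}(q).
\end{gather*}
If moreover $n$ is even and $H$ has fewer than $k_0$ orbits on $\calV_{n/2}$, then $H$ is special.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemKey}, $k$ is odd, $E_1^H=0$ and $E_2^H\neq0$. So $n,n-k\pm1\in I(H)$ by Lemma~\ref{LemCongruence}(b), and $\widehat H$ is irreducible. Apply Lemma~\ref{LemGPPS} with $e=n$. In the extension field case $b=2$ by Lemma~\ref{LemField}, and we apply Lemma~\ref{LemGPPS} over $\bbF_{q^2}$ to $\widehat H\cap\GL_{n/2}(q^2)$ with $e=n/2$. Lemma~\ref{LemField} excludes a further extension. As $\Phi_n$ divides $|H|$, the list follows.

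For $\Omega_n^-(q)$, the largest totally singular subspace of $U\cap U^\perp$, where $U\in\calV_{n/2}$, can have any dimension less than $n/2$. So $H$ has at least $n/2$ orbits. Now consider the last three groups. For $0\leqslant i\leqslant n/4$, every $\bbF_{q^2}$-subspace of codimension $i$ is spanned by a member of $\calV_{n/2}$, and its radical has at least $\lfloor i/2\rfloor+1$ possible dimensions. Hence $H_0$ has at least $\lfloor(\lfloor n/4\rfloor+2)^2/4\rfloor\geqslant2k_0$ orbits, and $H$ has at least $k_0$.
\end{proof}

We use the Schur functions $s_\lambda$ and the complete symmetric functions $h_i$ as in~\cite[Chapter~I]{Macdonald}. The permutation character of $\PGaL_m(q)$ on flags of type $\mu$ is $\sum_\lambda K_{\lambda\mu}\chi^\lambda$, where the $K_{\lambda\mu}$ are Kostka numbers and the $\chi^\lambda$ are distinct and irreducible on $\PSL_m(q)$ (see~\cite{Steinberg}). Therefore, if $J\leqslant\PGaL_m(q)$ has $o_\mu$ orbits on these flags, then
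\[
\ch(J):=\sum_\mu o_\mu x_1^{\mu_1}x_2^{\mu_2}\cdots=\sum_\lambda\langle\chi^\lambda|_J,1\rangle s_\lambda.
\]
Call a partition \emph{nearly even} if it has at most one odd part. Call $J$ \emph{symmetric} if it is the full stabilizer of one of the following: a symplectic, unitary or (for odd $q$) nondegenerate quadratic form up to scalars, an $\bbF_{q^2}$-structure, an $\bbF_{q^{1/2}}$-structure up to scalars, or a decomposition into two subspaces of equal dimension. Multiplicities for the corresponding linear groups were computed by Henderson~\cite{Henderson}. We need the following statement for their normalizers.

\begin{lemma}\label{LemSymmetric}
If $J\leqslant\PGaL_m(q)$ is symmetric, then $s_\lambda$ occurs in $\ch(J)$ for each nearly even partition $\lambda$ of $m$.
\end{lemma}

\begin{proof}
We recall the standard description of the orbits on flags. A space carrying one of the above structures and a flag is a direct sum, compatible with both, of indecomposable planes on which the flag jumps at two places $i<j$, and of spaces $W_i$ on which it jumps only at $i$. There is one such plane for each $i<j$. The multiplicities of the planes and the isomorphism types of the $W_i$ form a complete invariant. Passing to the full stabilizer $J$ has no effect, except that it may interchange the two summands of a decomposition or, for a quadratic form with $m$ even, change the discriminants of all the odd-dimensional $W_i$ at once.

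Put $\Pi=\prod_{i<j}(1-x_ix_j)^{-1}$, $\Sigma_1=\Pi\prod_i(1-x_i)^{-1}$ and $\Sigma_2=\Pi\prod_i(1-x_i^2)^{-1}$. Counting the choices for the $W_i$, we find that $\ch(J)$ is the part of degree $m$ in
\[
\begin{array}{ll}
\Sigma_2&\text{(symplectic form or $\bbF_{q^2}$-structure)},\\
\Sigma_1&\text{(unitary form or $\bbF_{q^{1/2}}$-structure)},\\
\frac12\Sigma_2+\frac12\Pi\sum_ih_i^2&\text{(decomposition)},\\[2pt]
\frac12\Sigma_1\prod_i(1+x_i)&\text{(quadratic form, $m$ odd)},\\[2pt]
\frac14\Sigma_1\prod_i(1+x_i)+\frac14\Sigma_2\prod_i(1+x_i^2)\pm\frac12\Pi&\text{(quadratic form of type $\pm$)}.
\end{array}
\]
By~\cite[I.5, Examples~4 and~5]{Macdonald}, $\Sigma_1$, $\Sigma_2$ and $\Pi$ are the sums of $s_\lambda$ over all $\lambda$, over those with even rows, and over those with even columns, respectively. This settles the first four lines.

In the last line $\lambda$ has even rows. By Pieri's rule, $s_\lambda$ has coefficient at least $2$ in $\Sigma_1\prod_i(1+x_i)$. Write $1+x_i^2=(1+\sqrt{-1}x_i)(1-\sqrt{-1}x_i)$ and apply the rule twice. Two vertical strips leading from a partition with even rows to $\lambda$ have the same size, so every contribution is $+1$, and $s_\lambda$ has coefficient at least $1$ in $\Sigma_2\prod_i(1+x_i^2)$. The total is at least $\frac24+\frac14-\frac12>0$.
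\end{proof}

\begin{lemma}\label{LemLarge}
Let $L\leqslant G\leqslant A$, and let $H,K\leqslant G$ with $c(H),c(K)\geqslant k_0>|H\backslash G/K|$. Then, after interchanging $H$ and $K$ if necessary, $H$ satisfies the hypothesis of Lemma~$\ref{LemClassical}$, the group $K_0$ induces at least $\PSL_m(q)$ on a composition factor of dimension $m\geqslant n/2$, and $c(K)=n-m$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{LemCount}(a) to the $k_0$ modules $E_0,E_2,E_3,\dots,E_{k_0}$, we may assume that Lemma~\ref{LemClassical} applies to $H$. So $H_0$ lies in a symmetric group defined by a form or an $\bbF_{q^2}$-structure. Let $\rho=|H_0\backslash G_0/K_0|$, and let $\nu$ be the sum of the coefficients in $\ch(K_0)$ of the $s_\lambda$ with $\lambda$ nearly even. Lemmas~\ref{LemCount} and~\ref{LemSymmetric} give
\begin{equation}\label{EqnNu}
\nu\leqslant\rho\leqslant n-5.
\end{equation}

Suppose that every composition factor of $K_0$ has dimension at most $l=\lceil n/2\rceil-1$. Since Kostka numbers are monotone in the dominance order, $\ch(K_0)$ contains
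\[
h_l^2h_{n-2l}=\sum_{i=0}^ls_{(2l-i,i)}h_{n-2l}.
\]
If $n$ is odd, each term with $i<l$ has at least two nearly even constituents. If $n$ is even, a term with $i<l$ has two if $i=0$, one if $i$ is odd, and three otherwise. So $\nu\geqslant n-3$, contrary to~\eqref{EqnNu}.

Let $V_2/V_1$ be any composition factor of dimension $m\geqslant n/2$, and suppose that the group $\overline K$ induced on it does not contain $\PSL_m(q)$. By Aschbacher's theorem~\cite{Aschbacher}, $\overline K$ lies in an irreducible geometric subgroup or is almost simple of class $\mathcal S$. In the latter case $|\overline K|\leqslant\max\{q^{3m},(m+2)!\}$ by~\cite{Liebeck1985}. As $m\geqslant25$, the orders of the geometric subgroups~\cite[Chapter~4]{KL} show that $\overline K$ lies in a symmetric group or $|\overline K|\leqslant q^{m^2/3+3}$.

In the first case, note that $\ch(K_0)$ contains $\ch(\overline K)h_{n-m}$. Take a partition of $m$ whose parts after the first are even, and add $n-m$ to its first part. By Lemma~\ref{LemSymmetric}, each partition so obtained contributes to $\nu$. Hence $\nu$ is at least the number of partitions of $\lfloor n/4\rfloor$, which exceeds $n$. This contradicts~\eqref{EqnNu}.

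In the second case, write $V=W\oplus W'$ compatibly with the structure preserved by $H_0$, where $\dim W=2\lfloor m/2\rfloor$. After conjugating $K$ in $L$, we may assume that $V_1\leqslant W'$ and $V_1+W\leqslant V_2$. An element of $H_0$ stabilizing $V_1$ and $V_1+W$ preserves the structure of $W$ on $(V_1+W)/V_1$. Indeed, this quotient is identified with $(V_1^\perp\cap(V_1+W))/(V_1\cap V_1^\perp)$, or with $(\bbF_{q^2}V_1+W)/\bbF_{q^2}V_1$. Such elements thus induce on it a group of order at most $q^{m(m+1)/2+2}$. As it has codimension at most $1$ in $V_2/V_1$, the stabilizer of $(V_1,V_2)$ in $H_0$ induces on $V_2/V_1$ a group of order at most $q^{2m}q^{m(m+1)/2+2}$. Since $|\PSL_m(q)|>q^{m^2-2}$, Lemma~\ref{LemCount}(c) yields $\rho\geqslant q^{m^2/6-5m/2-7}>n$, again a contradiction.

Hence $\overline K\geqslant\PSL_m(q)$. If there is only one such factor, Lemma~\ref{LemStructure} completes the proof. Otherwise there are two, with $m=n/2$. By Goursat's lemma, the group induced on the pair contains $\PSL_m(q)\times\PSL_m(q)$ or lies in a diagonal subgroup $\{(g,g^\alpha):g\in\PGaL_m(q)\}$ with $\alpha\in\Aut(\PSL_m(q))$. The orbits of the diagonal on pairs of flags are their relative positions. So in the diagonal case $\ch(K_0)$ contains the part of degree $n$ in $\prod_{i,j}(1-x_ix_j)^{-1}=\Sigma_2\Pi$, and $\nu$ is at least the number of partitions of $n/2$, contrary to~\eqref{EqnNu}. In the other case $c(K)=n/2$ by Lemma~\ref{LemSplit}.
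\end{proof}

\section{Proofs of Theorems~\ref{ThmMain} and~\ref{ThmExtremal}}

Let $L\leqslant G\leqslant A$, and let $H,K\leqslant G$ have $r$ double cosets. By Lemmas~\ref{LemCount} and~\ref{LemE},
\begin{equation}\label{EqnSum}
\sum_{0\leqslant j\leqslant n/2}d_j(H)d_j(K)\leqslant
\begin{cases}
r&\text{if }K=K_0,\\
2r&\text{if }K\neq K_0.
\end{cases}
\end{equation}
If $H$ is special, then $d_j(H)\geqslant1$ for all even $j\leqslant n/2$, by Lemma~\ref{LemRow3}(a).

\begin{proof}[Proof of Theorem~$\ref{ThmMain}$]
Assume that $c(H),c(K)\geqslant r$, and let $k=\min\{c(H),c(K),k_0\}$. The hypothesis gives $r<k_0$. By Lemma~\ref{LemKey}, $E_j^H$ and $E_j^K$ are nonzero for all even $j\leqslant k$. Hence Lemma~\ref{LemCount}(a) yields
\begin{equation}\label{EqnK}
r\leqslant k\leqslant2r-1.
\end{equation}

If $k<k_0$, we may assume that $c(K)=k$. Then $n-k-1,n-k\in I(K)$, and $K$ is nonsolvable on its large composition factor. So Lemma~\ref{LemParity}(a) holds for $K$, and Lemma~\ref{LemStructure} provides subspaces $B$ and $C$.

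If $k=k_0$, then $n<4r+3$ by~\eqref{EqnK}. So $n\geqslant50$, and we order $H$ and $K$ as in Lemma~\ref{LemLarge}. Either Lemma~\ref{LemStructure} again provides $B$ and $C$, or $c(K)=n/2$ and $K_0$ is irreducible on both $U$ and $V/U$ for some $U\in\calV_{n/2}$. Consider the latter case. If $K$ stabilizes $U$, then $H$ has at most $r$ orbits on $\calV_{n/2}$. So $H$ is special by Lemma~\ref{LemClassical}, $n/2\leqslant2r-1$ by Lemma~\ref{LemRow3}(a), and Row~3 holds. Otherwise a duality in $K$ maps $U$ to a complement, and we let $B$ and $C$ be these two subspaces.

We may therefore assume that Lemma~\ref{LemF} applies with $c=c(K)\leqslant n/2$, that $k=\min\{c,k_0\}$, and that $s=u$ if $K\neq K_0$.

Suppose first that $H$ is special. If $c=k$, then~\eqref{EqnK} gives Row~3. If $c>k$, then $c\geqslant5$, and~\eqref{EqnSum} and Lemma~\ref{LemF} give $r\geqslant\lfloor c/2\rfloor+1$ or $2r\geqslant1+3\lfloor(c-1)/2\rfloor>c$. Again Row~3 holds.

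Suppose next that $H$ is not special and $k\geqslant3$. We use Lemma~\ref{LemTransitive}(b) and~\eqref{EqnSum}. If $K=K_0$, then $r\geqslant o_k(H)\geqslant k+1$. If $K\neq K_0$ and $F_k\geqslant2$, then $2r\geqslant2o_k(H)-1\geqslant2k+1$. In the remaining case $t=0$ and $k=c=2s\geqslant4$. Since $F_2\geqslant3$, Theorem~\ref{ThmOrbits} then gives
\[
2r\geqslant2o_{k-1}(H)-1+d_2(H)+d_k(H)\geqslant2k+1.
\]
Each of these contradicts~\eqref{EqnK}.

Finally let $k\leqslant2$, so that $c=k=r$ by~\eqref{EqnK}. If $K=K_0$ or $t>0$, the same estimates give $o_r(H)\leqslant r$. For $r=1$ this is Row~1. For $r=2$ we have $d_2(H)\geqslant1$, so $o_1(H)=1$, and Lemma~\ref{LemTransitive}(a) gives Row~2. There remains the case $K\neq K_0$, $t=0$ and $s=u=1$, where $r=2$ and $K$ stabilizes an incident pair consisting of a $1$-space and a hyperplane. If $o_1(H)>1$, then $E_1$ contains a function of some sign under $H$, and by Lemma~\ref{LemSigns} one of the same sign under $K$. Thus $E_1$ or its twist by the nontrivial character of $G/G_0$ has nonzero fixed vectors for both $H$ and $K$. Together with $E_0$ and $E_2$ this would give $r\geqslant3$. Hence $o_1(H)=1$, and Lemma~\ref{LemTransitive}(a) gives Row~2.
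\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmExtremal}$]
If the stated conditions hold, then $G=HLK$, and $|H\backslash G/K|\leqslant r$ by Lemma~\ref{LemRow3}(b).

Conversely, let $|H\backslash G/K|\leqslant r$. By Theorem~\ref{ThmMain}, equality holds, and we may assume that $H$ is special and $c(K)=k$. As $k<k_0$, there are subspaces $B$ and $C$ as in the previous proof.

Suppose that $K\neq K_0$. Then $2r\geqslant F_0+F_2+\dots+F_{k-1}\geqslant3r-2$, so $r=2$ and $F_2=3$. As $F_2=5$ for $s=t=u=1$, we have $V=B\oplus C$ with $\dim C=3$. Let $M=\N_A(H^{(\infty)})$. By Lemmas~\ref{LemCount}(a) and~\ref{LemF}, $M_0$ has at least $F_0+F_2=4$ orbits on such pairs $\{B,C\}$. Now $M$ contains the polarity of a nonalternating symmetric form, namely the dot product in a symplectic basis or the form $\Tr(\sum x_iy_i)$. This form has an orthogonal basis, so the polarity fixes one of the pairs. Hence $M$, and therefore $H$, has at least three orbits on them, a contradiction.

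Thus $K=K_0$, and~\eqref{EqnSum} forces $d_2(K)=F_2=1$. As $k\geqslant3$, this means that $s=k$ or $u=k$. Applying a duality if necessary, we may assume that $B=V$ and $\dim C=k$. By Lemma~\ref{LemStructure}, $K$ contains $q^{k(n-k)}{:}\SL_{n-k}(q)$. So $d_2(K)$ is the number of orbits on $2$-spaces of the group $\overline K$ induced on $C$. By Lemma~\ref{LemHering}(b) and the hypothesis for $r=2$, either $\overline K\geqslant\PSL_k(q)$, or $(k,q)=(5,2)$ and $|\overline K|=155$.

The group $H_0$ has $r$ orbits on $\calV_k$. So by Lemma~\ref{LemCount}(b), each of them accounts for exactly one double coset of $H_0$ and $K$ in $G_0$. In the exceptional case, conjugate $H$ so that $C$ has a $1$-dimensional radical, or contains a $2$-space over $\bbF_4$. The stabilizer of $C$ in $H_0$ then induces a subgroup of $2^4{:}\Sp_4(2)$ or $2^4{:}\GaL_2(4)$, of index at least $868$ in $\GL_5(2)$. This contradicts Lemma~\ref{LemCount}(c). Hence $\overline K\geqslant\PSL_k(q)$, and $K^{(\infty)}$ is as stated. Finally, $HLK$ already contains $r$ double cosets, as $L$ is transitive on $\calV_k$. Therefore $G=HLK$, that is, $G/L=(HL/L)(KL/L)$.
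\end{proof}

\end{document}
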